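\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\,dx}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\diver}{div}
\numberwithin{equation}{section}

\title[Nonlinear eigenvalues and moments]{A short proof of the optimal
inequality between nonlinear eigenvalues in convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Della Pietra recently showed that $p\mapsto\lambda_p(\Omega)^{1/p}/\pi_p$ is
strictly decreasing for every bounded convex open set $\Omega\subset\R^N$,
$N\ge2$. Here $\lambda_p$ is the first Dirichlet eigenvalue of the
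$p$-Laplacian and $\pi_p^p$ is its value on $(0,1)$. We give a shorter proof,
which inserts a power of a single eigenfunction in the Rayleigh quotient.
By the Taylor series of the logarithm, the derivative of the quotient with
respect to $p$ is a sum of moments. One integration by parts shows that each
moment is largest on the interval. As in the original proof, convexity enters
through the log-concavity of the eigenfunction. No vector field has to be
constructed, and eigenfunctions with different exponents are never compared.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Given $1<p<\infty$ and a nonempty bounded open set $\Omega\subset\R^N$, the
first Dirichlet eigenvalue of the $p$-Laplacian is
\begin{equation}\label{eq:rayleigh}
\lambda_p(\Omega)=\min_{\varphi\in W^{1,p}_0(\Omega)\setminus\{0\}}
\frac{\int_\Omega|\nabla\varphi|^p\dd}{\int_\Omega|\varphi|^p\dd}.
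\end{equation}
Its value on the interval $I=(0,1)$ is classical:
\[
\lambda_p(I)=\pi_p^p,\qquad \pi_p=\frac{2\pi(p-1)^{1/p}}{p\sin(\pi/p)}.
\]
All we shall need from this formula is that $\pi_p$ is differentiable in $p$.
In the notation of \cite{DP26}, put
\[
\Lambda_p(\Omega)=\frac{\lambda_p(\Omega)^{1/p}}{\pi_p},\qquad
\F_{p,q}(\Omega)=\frac{\lambda_p(\Omega)^{1/p}}{\lambda_q(\Omega)^{1/q}}.
\]
The purpose of this note is to give a simpler proof of the following theorem
of Della Pietra \cite[Theorem 1.1]{DP26}, which settled a conjecture of Parini
\cite{Par17}.

\begin{theorem}\label{thm:main}
If $N\ge2$ and $\Omega\subset\R^N$ is bounded, open and convex, then
\begin{equation}\label{eq:main}
\F_{p,q}(\Omega)<\frac{\pi_p}{\pi_q}\qquad\text{whenever }1<q<p<\infty.
\end{equation}
Equivalently, $\Lambda_p(\Omega)$ is a strictly decreasing function of
$p\in(1,\infty)$. No smaller constant is possible, because the slabs
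$\Omega_\ell=(0,1)\times(-\ell/2,\ell/2)^{N-1}$ satisfy
$\F_{p,q}(\Omega_\ell)\to\pi_p/\pi_q$ as $\ell\to\infty$.
\end{theorem}

\subsection*{Generalized Cheeger inequalities}
The lower bound $\F_{p,q}\ge q/p$ requires no convexity. Lindqvist
\cite{Lin93} obtained it by inserting a power of a test function in the
Rayleigh quotient, and it becomes Cheeger's inequality as $q\to1$. Upper bounds
are more delicate. Briani, Buttazzo and Prinari \cite{BBP23} showed that
$\F_{p,q}$ is unbounded among general open sets when $q\le N$, and they posed
the problem of its supremum among convex sets in every dimension.

\subsection*{The class of convex sets}
For convex $\Omega$, the limits of $\Lambda_p(\Omega)$ as $p\to1$ and
$p\to\infty$ are $h(\Omega)/2$ and $1/(2\rho(\Omega))$, where $h$ is the
Cheeger constant and $\rho$ the inradius \cite{KF03,JLM99}.
Theorem~\ref{thm:main} therefore interpolates between the reverse Cheeger
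inequality \cite{Par17,Br20} and the Hersch--Protter inequality
\cite{H60,Pr81,Br18}. Saracco \cite{Sar26} has since described all the
maximizing sequences for $\F_{p,q}$.

The only earlier proof of \eqref{eq:main} that we know is the one in
\cite{DP26}. It first compares the one-dimensional eigenfunctions for the
exponents $p$ and $q$, builds from them an implicitly defined function $\Psi$,
and shows that $\Psi(z)/z^{p-1}$ decreases. Next it studies the critical set
and the level sets of the $p$-eigenfunction of $\Omega$. Finally it bounds
$\lambda_q$ from below by applying a Protter--Hersch principle, extended to
singular fields, to a vector field defined through $\Psi$.

We keep one insight of \cite{DP26}: the inequality comes from the sign of the
mean curvature of the level sets, which is supplied by Sakaguchi's
log-concavity theorem \cite{Sak87}. The three steps just described are not
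needed, and no further external result takes their place.

\subsection*{Idea of the proof of \eqref{eq:main}}
Monotonicity can be checked for $p$ close to $q$, and there a test function
only has to be accurate to first order in $p-q$. We use Lindqvist's power
$u^{q/p}$, where $u$ is the $q$-eigenfunction. Consider
\[
P=\lambda_q u^q+(q-1)|\nabla u|^q,\qquad a=\frac{\lambda_qu^q}{P},\qquad b=1-a.
\]
The resulting upper bound for $\F_{p,q}$ depends on $\Omega$, to first order,
only through the mean of $b\log(b/a)$ with respect to $P\dd$. Up to a linear
term, $b\log(b/a)$ is a series in powers of $a$ and of $b$ with positive
coefficients. Testing the equation with $ua^k$ and $ub^k$ shows that the mean
of each power is largest on the interval.

The function $P$ is the $P$-function of Payne and Philippin, and
\eqref{eq:P} below is the usual formula for its normal derivative
\cite{PP79,Sp81}. On the interval, Lemma~\ref{lem:parts} reduces to the Stein
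identity of a Beta distribution \cite{GR13,Do15}. We prove what we use of both.

\subsection*{Plan of the paper}
Section~\ref{sec:eigen} extracts a sign from log-concavity, and
Section~\ref{sec:moments} turns this sign into a comparison of moments.
Section~\ref{sec:proof} proves \eqref{eq:main}. Section~\ref{sec:sharp} treats
the slabs, and Section~\ref{sec:further} raises two questions.

\section{The eigenfunction and its $P$-function}\label{sec:eigen}

In this section and the next, $1<q<\infty$ and $\Omega\subset\R^N$ is bounded,
open and convex. We allow $N=1$, so that the same computations apply to $I$.
Write $\lambda=\lambda_q(\Omega)$, and let $u>0$ be a first eigenfunction:
\begin{equation}\label{eq:pde}
-\diver\big(|\nabla u|^{q-2}\nabla u\big)=\lambda u^{q-1}
\quad\text{weakly in }\Omega,\qquad u\in W_0^{1,q}(\Omega).
\end{equation}
Let $K=\{\nabla u=0\}$. We rely on two known facts.
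\begin{itemize}
\item \emph{Regularity} \cite{Tol84,Tru67}. We have
$u\in C^1(\Omega)\cap C(\overline\Omega)$ and $u=0$ on $\partial\Omega$.
In $\Omega\setminus K$ the equation is nondegenerate, and $u$ is a smooth
classical solution there.
\item \emph{Log-concavity.} The function $\log u$ is concave. This is due to
Sakaguchi \cite{Sak87}; a statement with no smoothness assumption on
$\partial\Omega$ is \cite[Theorem 1.1]{MRS24}.
\end{itemize}
Define the continuous functions
\[
P=\lambda u^q+(q-1)|\nabla u|^q,\qquad a=\frac{\lambda u^q}{P},\qquad
b=1-a=\frac{(q-1)|\nabla u|^q}{P}.
\]
Thus $0<a\le1$ and $K=\{a=1\}$. We normalize $u$ by $\int_\Omega P\dd=1$ and
write
\[
\av{g}_\Omega=\int_\Omega g\,P\dd.
\]
Inside $\av{\cdot}_I$, the letters $a$ and $b$ refer to the eigenfunction of
$I$. Since $\int_\Omega|\nabla u|^q\dd=\lambda\int_\Omega u^q\dd$, the first
moments do not depend on the domain:
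\begin{equation}\label{eq:first}
\av{a}_\Omega=\frac1q,\qquad \av{b}_\Omega=1-\frac1q.
\end{equation}

\begin{lemma}\label{lem:sign}
The function $\nabla u\cdot\nabla P$ is nonnegative in $\Omega\setminus K$.
It vanishes identically there if and only if $N=1$.
\end{lemma}

\begin{proof}
In $\Omega\setminus K$ put $\nu=\nabla u/|\nabla u|$ and
$u_{\nu\nu}=D^2u\,\nu\cdot\nu$. Equation \eqref{eq:pde} reads
$|\nabla u|^{q-2}(\Delta u+(q-2)u_{\nu\nu})=-\lambda u^{q-1}$, so
\begin{equation}\label{eq:P}
\begin{aligned}
\nabla u\cdot\nabla P
&=q|\nabla u|^2\big(\lambda u^{q-1}+(q-1)|\nabla u|^{q-2}u_{\nu\nu}\big)\\
&=-q|\nabla u|^q(\Delta u-u_{\nu\nu}).
\end{aligned}
\end{equation}
The last factor is the trace of $D^2u$ on $\nu^\perp$, and it is zero if
$N=1$. On $\nu^\perp$ the quadratic forms $D^2u$ and $u\,D^2\log u$ agree, so
the trace is nonpositive in every dimension.

Now let $N\ge2$ and pick $x_0\notin\overline\Omega$. The function
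$\log u+|x-x_0|^2$ tends to $-\infty$ at $\partial\Omega$, hence it has an
interior maximum. At that point $\nabla u\ne0$ and
$D^2\log u\le-2\,\mathrm{Id}$, so the trace is negative.
\end{proof}

\section{Comparison with the one-dimensional problem}\label{sec:moments}

The next lemma is the result of testing the equation with $uf(a)$.

\begin{lemma}\label{lem:parts}
Let $f\in C^1([0,1])$ with $f'>0$ in $(0,1)$. Then
\[
\av{(qa-1)f(a)}_\Omega\le q\av{ab\,f'(a)}_\Omega,
\]
with equality if and only if $N=1$.
\end{lemma}

\begin{proof}
In $\Omega\setminus K$ we have $\nabla a/a=q\nabla u/u-\nabla P/P$, and
therefore
\[
(q-1)\,u|\nabla u|^{q-2}\nabla u\cdot\nabla a=q\,abP-\mathcal R,\qquad
\mathcal R=(q-1)\frac{au}{P}|\nabla u|^{q-2}\,\nabla u\cdot\nabla P.
\]
For $0<\varepsilon<1$ let $a_\varepsilon=\min\{a,1-\varepsilon\}$ and
$\chi_\varepsilon=(1-\varepsilon/u)_+$. Since $a_\varepsilon$ is constant near
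$K$, the function $(q-1)(u-\varepsilon)_+f(a_\varepsilon)$ is Lipschitz, and
its support is compact in $\Omega$. Using it in \eqref{eq:pde} gives
\begin{multline*}
\int_{\{u>\varepsilon\}}bf(a_\varepsilon)P\dd
+\int_{\{a<1-\varepsilon\}}\chi_\varepsilon f'(a)\,(q\,abP-\mathcal R)\dd\\
=(q-1)\int_\Omega\chi_\varepsilon\,af(a_\varepsilon)P\dd.
\end{multline*}
Let $\varepsilon\downarrow0$. Monotone convergence applies to the term
containing $\mathcal R\ge0$, and the other integrands are dominated by a
multiple of $P$. As $ab=0$ on $K$ and $(q-1)a-b=qa-1$, we obtain
\begin{equation}\label{eq:remainder}
q\av{ab\,f'(a)}_\Omega-\av{(qa-1)f(a)}_\Omega
=\int_{\Omega\setminus K}f'(a)\,\mathcal R\dd.
\end{equation}
By Lemma~\ref{lem:sign}, the right-hand side is zero for $N=1$ and positive
for $N\ge2$.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $N\ge2$. With the convention $0\log0=0$,
\begin{equation}\label{eq:log}
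\av{b\log\frac ba}_\Omega<\av{b\log\frac ba}_I.
\end{equation}
Moreover,
\begin{equation}\label{eq:negative}
\av{a^{-t}}_\Omega\le\av{a^{-t}}_I\le\frac1{1-qt}\qquad\text{for }0<t<\frac1q.
\end{equation}
\end{lemma}

\begin{proof}
For an integer $k\ge1$, Lemma~\ref{lem:parts} with $f(s)=s^k$ and with
$f(s)=-(1-s)^k$ gives
\[
\av{a^{k+1}}_\Omega<\frac{k+\frac1q}{k+1}\av{a^k}_\Omega,\qquad
\av{b^{k+1}}_\Omega<\frac{k+1-\frac1q}{k+1}\av{b^k}_\Omega.
\]
On $I$ both relations hold with equality. Starting from \eqref{eq:first},
induction yields
\begin{equation}\label{eq:moments}
\av{a^k}_\Omega<\av{a^k}_I,\qquad \av{b^k}_\Omega<\av{b^k}_I
\qquad\text{for all }k\ge2.
\end{equation}

The binomial series of $a^{-t}=(1-b)^{-t}$ in powers of $b$ has positive
coefficients, which proves the first inequality in \eqref{eq:negative}. On
$I$, the eigenfunction is strictly concave by \eqref{eq:pde}, and $P\equiv1$
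by Lemma~\ref{lem:sign}. Thus $a^{1/q}=u/\max u$ lies above a tent function of
height one with base $I$, and
$\av{a^{-t}}_I\le\int_0^1s^{-qt}\,ds=1/(1-qt)$.

In particular, both sides of \eqref{eq:log} are finite. Expanding the
logarithms,
\[
b\log\frac ba=(1-a)\log(1-a)-b\log(1-b)
=-a+\sum_{k=2}^\infty\left(\frac{a^k}{k(k-1)}+\frac{b^k}{k-1}\right).
\]
We integrate term by term and use \eqref{eq:first} and \eqref{eq:moments} to
get \eqref{eq:log}.
\end{proof}

\section{Proof of the main inequality}\label{sec:proof}

\begin{proposition}\label{prop:main}
For every bounded convex open set $\Omega\subset\R^N$ with $N\ge2$, the
function $p\mapsto\Lambda_p(\Omega)$ is strictly decreasing on $(1,\infty)$.
\end{proposition}

\begin{proof}
We abbreviate $\Lambda_p=\Lambda_p(\Omega)$.

\medskip\noindent\textbf{Step 1: the test function.}
Fix $q>1$, let $u$ be the $q$-eigenfunction, and let $1<p<q+1$. Insert the
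compactly supported Lipschitz function $(u^{q/p}-\varepsilon)_+$ in
\eqref{eq:rayleigh} and let $\varepsilon\downarrow0$. This gives
\[
\lambda_p(\Omega)\int_\Omega u^q\dd\le\Big(\frac qp\Big)^p
\int_\Omega\Big(\frac{|\nabla u|}{u}\Big)^pu^q\dd.
\]
Here $(|\nabla u|/u)^q=\lambda_q(\Omega)\,b/((q-1)a)$, and
$u^q/\int_\Omega u^q\dd=qaP$ by \eqref{eq:first}. Hence
\begin{equation}\label{eq:test}
\F_{p,q}(\Omega)^p\le J_\Omega(p):=c_{p,q}\av{a\,(b/a)^{p/q}}_\Omega,
\qquad c_{p,q}=\frac{q\,(q/p)^p}{(q-1)^{p/q}}.
\end{equation}
Note that $J_\Omega(q)=1$. For $p\le q$ the function being averaged is at most
$1$. For $p>q$ it equals $a^{-t}b^{1+t}$ with $t=(p-q)/q$, and
$a^{-t}b^{1+t}\le a^{-t}(1-a)\le a^{-t}-a$. So \eqref{eq:negative} gives
\begin{equation}\label{eq:rough}
J_\Omega(p)\le c_{p,q}\left(\frac1{1+q-p}-\frac1q\right)
\qquad\text{for }q<p<q+1.
\end{equation}
Everything in this step also holds with $I$ in place of $\Omega$.

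\medskip\noindent\textbf{Step 2: nearby exponents.}
As a function of $p$, the average in \eqref{eq:test} is the two-sided Laplace
transform of a positive measure. It is finite on $(1,q+1)$, so it can be
differentiated there under the integral sign. Its value at $p=q$ is $1-1/q$
for both domains, and $c_{q,q}=q/(q-1)$. Therefore, by \eqref{eq:log},
\[
J_\Omega'(q)-J_I'(q)
=\frac1{q-1}\left(\av{b\log\frac ba}_\Omega-\av{b\log\frac ba}_I\right)<0.
\]
On the interval, \eqref{eq:test} says that $(\pi_p/\pi_q)^p\le J_I(p)$ for $p$
on both sides of $q$, with equality at $p=q$. These two differentiable
functions of $p$ thus have the same derivative at $q$. It follows that
\[
\F_{p,q}(\Omega)^p\le J_\Omega(p)<\Big(\frac{\pi_p}{\pi_q}\Big)^p
\]
when $p-q$ is positive and small. In other words, for every $q>1$,
\begin{equation}\label{eq:right}
\Lambda_p<\Lambda_q\qquad\text{for all }p>q\text{ sufficiently close to }q.
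\end{equation}

\medskip\noindent\textbf{Step 3: conclusion.}
If $p$ is fixed and $q\uparrow p$, the right-hand side of \eqref{eq:rough}
tends to $1$. By \eqref{eq:test}, for every $p>1$,
\begin{equation}\label{eq:left}
\Lambda_p\le\liminf_{q\uparrow p}\Lambda_q.
\end{equation}
Given any $1<q<p$, let $s=\sup\{r\in[q,p]:\Lambda_r\le\Lambda_q\}$. Then
$\Lambda_s\le\Lambda_q$ by \eqref{eq:left}, and \eqref{eq:right} at the
exponent $s$ forces $s=p$. So $p\mapsto\Lambda_p$ is nonincreasing, and by
\eqref{eq:right} it is constant on no interval.
\end{proof}

\section{Sharpness}\label{sec:sharp}

The behaviour of the eigenvalues on slabs is known, see
\cite[Lemma 2.4]{BBP23} or \cite[Proposition 6.1]{DP26}. We recall the
standard argument.

\begin{proposition}\label{prop:slabs}
Let $Q=(-1/2,1/2)^{N-1}$. For $1<r<\infty$ and $\ell>0$,
\[
\pi_r\le\lambda_r(\Omega_\ell)^{1/r}\le\pi_r+\frac{\lambda_r(Q)^{1/r}}{\ell}.
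\]
\end{proposition}

\begin{proof}
By Fubini's theorem and the definition of $\lambda_r(I)$, every
$\varphi\in C_c^\infty(\Omega_\ell)$ satisfies
$\pi_r\|\varphi\|_r\le\|\partial_1\varphi\|_r\le\|\nabla\varphi\|_r$. This is
the lower bound. For the upper bound take $\varphi(x)=y(x_1)w(x')$, where $y$
and $w$ are first $r$-eigenfunctions of $I$ and $\ell Q$ with unit $L^r$ norm.
Then $\|\varphi\|_r=1$, and the triangle inequality gives
$\|\nabla\varphi\|_r\le\|y'\|_r+\|\nabla w\|_r
=\pi_r+\lambda_r(Q)^{1/r}/\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\F_{p,q}=(\pi_p/\pi_q)\,\Lambda_p/\Lambda_q$, inequality
\eqref{eq:main} is Proposition~\ref{prop:main}. The limit along slabs follows
from Proposition~\ref{prop:slabs} with $r=p$ and $r=q$.
\end{proof}

\section{Further questions}\label{sec:further}

Our argument uses no information on the size or position of the critical set.
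It uses the sign of the curvature only through the integrals
\eqref{eq:remainder}, although it needs them for all the exponents between $q$
and $p$. Do these integrals, or at least the combination of them that appears
in \eqref{eq:log}, keep their sign on mean-convex domains?

One may also ask for a lower bound on these integrals in terms of the shape of
$\Omega$. For $q>1$, a geometric lower bound for the deficit in
\eqref{eq:main} is left open in \cite{Sar26}.

\end{document}
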